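\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\BB}{\mathrm{Bar}}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\hocolim}{hocolim}
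\title[Exponential Growth of Quandle Homology]{Smith Theory and Exponential Growth of the Homology of Connected Quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that the torsion in the integral quandle homology of every finite
connected quandle with more than one element grows exponentially. Such growth
occurs at every odd prime dividing the order of the quandle, whatever the point
stabilizer. At an arbitrary prime, the torsion either vanishes or grows
exponentially, outside two explicit configurations; the dodecahedral quandle
shows that an exception is necessary. The proof uses an integral product
decomposition of the rack space and a Smith inequality for bar constructions.
\end{abstract}
\maketitle

\section*{Introduction}

The integral quandle homology $H_n^Q(X)$ of a finite connected quandle $X$ is
finite for $n\ge2$ \cite{EG}. The orders of its elements are now well
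controlled. They divide $|X|$ when $X$ is Latin, meaning that all left
translations are bijective \cite{PY}, and they divide $|\Inn(X)|$ in general
\cite{SF}. This paper concerns the number of cyclic summands.

For dihedral quandles of odd prime order, Niebrzydowski and Przytycki
conjectured that this number obeys a delayed Fibonacci recurrence \cite{NP}.
Clauwens \cite{Clauwens} and Nosaka \cite{Nosaka2013} proved the conjecture.
Recently Nosaka realized the rack space $\cR_X$ of \cite{FRS} as a homotopy
fiber, and obtained homology formulas at the primes that do not divide the order
of a point stabilizer \cite{Model}. His formulas give exponential growth when
such a prime divides $|X|$. The restriction on the prime is a serious one: a
connected quandle need not have any prime of this kind. We show that exponential
growth is nevertheless universal.

Fix $x_0\in X$. Let $G=\Inn(X)$, let $H$ be the stabilizer of $x_0$, and let
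$h\in Z(H)$ be right translation by $x_0$. For a prime $p$, let $b_n$ be the
number of nontrivial finite cyclic summands in the $p$-primary part of
$H_n^Q(X)$. We say that the \emph{$p$-torsion grows exponentially} if there is
$\lambda>1$ with
\[
 b_1+\cdots+b_n\ge\lambda^n\qquad\text{for all sufficiently large }n.
\]

\begin{maintheorem}[Exponential growth]\label{A}
Let $X$ be a finite connected quandle with $|X|>1$. The $p$-torsion of
$H_*^Q(X)$ grows exponentially for every odd prime $p$ dividing $|X|$. The
$2$-torsion grows exponentially if $|X|$ is a power of $2$, or if $X$ is Latin
of even order. In particular, every such $X$ has exponentially growing
$p$-torsion for some prime $p$.
\end{maintheorem}

With \cite{PY}, this settles the question at all primes for finite Latin
quandles, and hence for all finite connected Alexander quandles. Their
$p$-torsion grows exponentially if $p\mid|X|$ and vanishes otherwise. For general
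connected quandles we have the following result. We write $g_p$ for the $p$-part
of a group element $g$, and $X^P$ for the set of points fixed by $P$.

\begin{maintheorem}[Dichotomy]\label{B}
Let $X$ be a finite connected quandle, $p$ a prime, and $P$ a Sylow
$p$-subgroup of $H$. The $p$-torsion of $H_*^Q(X)$ is zero or grows
exponentially, except possibly in the following cases.
\begin{enumerate}
\item[(E1)] $p$ is odd, $p\nmid|X|$, and $P$ contains exactly two
$G$-conjugates of $h_p$.
\item[(E2)] $p=2$ and $|X^P|\equiv2\pmod4$.
\end{enumerate}
\end{maintheorem}

Case (E1) cannot be dropped: the $5$-torsion of the dodecahedral quandle is
nonzero and has bounded rank (Example~\ref{dodeca}). In case (E2) we prove that
$2$-torsion occurs in infinitely many degrees, but we do not decide whether its
growth is always exponential. For rack homology and for the homotopy groups of
$\cR_X$ there is no exception. Both grow exponentially at every prime at which
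quandle torsion occurs (Corollary~\ref{rack}). This extends the cumulative bound of
\cite[Theorem~10.5]{Model} to all primes dividing $|X|$.

The proofs do not compute the homology. We first derive from Nosaka's model an
integral equivalence
\[
 \cR_X\simeq\cQ_X\times\Omega\Sigma^2\cQ_X,
\]
where $\cQ_X$ is a homotopy fiber with the Poincar\'e series of quandle homology
(Theorem~\ref{split}). This is a space-level counterpart of the splittings of
Litherland--Nelson \cite{LN} and Przytycki--Putyra \cite{PP}. A cellular quandle
space due to Ishikawa and Tanaka is recalled in \cite[Section~2.2]{Operations};
we do not use it.

The main step is Theorem~\ref{localize}. It bounds the growth for $X$ from below
by the growth for the fixed set $X^Q$ of any $p$-subgroup $Q$, acted on by
$QC_G(Q)/Q$. For a suitable $Q$, the right translations of $X^Q$ have order prime
to $p$, and an exact formula becomes available. To prove this bound we use
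Quillen's finite models $G\backslash U(N)$ \cite{Quillen} and apply Smith theory
to the skeleta of a bar construction (Theorem~\ref{smith}). Related comparisons
with fixed points are due to Allday for rational homotopy \cite{Allday} and to
Dwyer--Wilkerson for Lannes' functor \cite{DW}. The analogous fact in commutative
algebra is that Betti numbers do not increase under localization \cite{Avramov}.

Section~\ref{s1} fixes the notation, and Section~\ref{s2} proves the splitting.
Sections~\ref{s3} and~\ref{s4} treat bar constructions and fixed points.
Section~\ref{s5} contains the exact formula, and Section~\ref{s6} proves
Theorems~\ref{A} and~\ref{B}. Examples and the applications to rack spaces are in
Section~\ref{s7}.

\section{Augmented quandles and an associated pushout}\label{s1}

Fix a prime $p$ and put $k=\F_p$. Chains and cochains have coefficients in $k$
unless we say otherwise. We write $\mathsf P_W(t)$ for the Poincar\'e series of a
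space $W$, and $\widetilde{\mathsf P}_W(t)$ for its reduced version. All fibers,
pullbacks and pushouts of spaces are homotopy invariant ones. We use freely that
taking fibers over a common base commutes with pushouts \cite{Mather}. For a
finite group $G$, the subgroup $O^p(G)$ is generated by the elements of order
prime to $p$.

Fixed sets of a connected quandle need not be connected, so we work in a larger
class. A \emph{finite augmented quandle} $\cD=(G,X,\eta)$ consists of a finite
group $G$, a nonempty finite right $G$-set $X$, and a map $\eta:X\to G$ with
\[
 \eta(x^g)=g^{-1}\eta(x)g,\qquad x^{\eta(x)}=x.
\]
The quandle operation is $x*y=x^{\eta(y)}$. The action need not be transitive or
faithful, and $\eta(X)$ need not generate $G$. A finite quandle has a
\emph{canonical augmentation}, with $G=\Inn(X)$ and $\eta(x)$ the right
translation by $x$.

The element $\eta(x)$ is central in the stabilizer $G_x$. Define a compact Lie
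group by
\[
 \widehat G_x=(G_x\times\R)/\langle(\eta(x),-1)\rangle .
\]
It is an extension $1\to G_x\to\widehat G_x\to\R/\Z\to1$. With $x$ running over
orbit representatives, put
\begin{equation}\label{Z}
 Z(\cD)=\hocolim\Bigl[BG\longleftarrow\coprod_xBG_x
          \longrightarrow\coprod_xB\widehat G_x\Bigr],
 \qquad j_\cD:BG\longrightarrow Z(\cD).
\end{equation}
This space is connected and of finite type. By van Kampen's theorem,
\begin{equation}\label{pi1}
 \pi_1Z(\cD)=G/\langle\eta(X)\rangle .
\end{equation}

\section{An integral splitting of the rack space}\label{s2}

In this section $X$ is finite and connected, and $\cD$ is its canonical
augmentation. Then $Z=Z(\cD)$ is simply connected. Put
\[
 \cQ_X=\hofib(BG\to Z),\qquad F=\hofib(B\widehat H\to Z).
\]

We recall two results. Let $Y$ be the pushout of
$BG\leftarrow B(H\times\Z)\to BH$, where the maps are induced by
$(g,m)\mapsto g$ and $(g,m)\mapsto gh^m$. Then
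$\cR_X\simeq\hofib(BG\to Y)$ by \cite[Theorem~2.1]{Model}. Next, over any field,
let $\rho(t)$ be the Poincar\'e series of $\cR_X$, and let
$\chi(t)=\sum_{n\ge1}t^n\dim H_n^Q(X)$ with coefficients in that field. By
\cite{PP} and \cite[Corollary~5.6]{Model},
\begin{equation}\label{rhochi}
 \rho=\frac{1+\chi}{1-t\chi}.
\end{equation}

\begin{theorem}[Splitting]\label{split}
There are homotopy equivalences
\[
 \Sigma\cQ_X\simeq S^2\wedge F_+,\qquad
 \cR_X\simeq\cQ_X\times\Omega\Sigma^2\cQ_X .
\]
Over every field, the Poincar\'e series of $\cQ_X$ is $1+\chi$.
\end{theorem}

\begin{proof}
The circle bundle $BH\to B\widehat H$ is classified by the map induced by
$\widehat H\to\R/\Z$. This classifying map extends to $Z$, by the constant map on
$BG$. The bundle is therefore trivial over $F$. Taking fibers over a point of $Z$
in \eqref{Z} shows that
\[
 \Delta=\cQ_X\cup_{F\times S^1}(F\times D^2)
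\]
is contractible. Collapsing $\cQ_X$ gives the first equivalence.

The path $t\mapsto(1,t)$ in $\widehat H$ joins $1$ to $h$ and centralizes $H$. It
identifies the pullback $BH\times_{B\widehat H}BH$ with $B(H\times\Z)$, and the
two projections with the maps defining $Y$. Hence $Y=BG\cup_{BH}J$, where $J$ is
the fiberwise join over $B\widehat H$ of two copies of $BH$. The projection
$J\to B\widehat H$ induces a map $Y\to Z$ under $BG$. Its fiber is
\[
 \Phi=\cQ_X\cup_{F\times S^1}(F\times S^3).
\]
Choosing a disc in $S^3$ bounded by $S^1$ embeds $\Delta$ in $\Phi$. Thus
$\cQ_X\to\Phi$ is null-homotopic, and
\[
 \Phi\simeq\Phi/\Delta\simeq S^3\wedge F_+\simeq\Sigma^2\cQ_X .
\]
The fiber of $BG\to Y$ is the fiber of the induced map $\cQ_X\to\Phi$ between the
fibers over $Z$. This proves the second equivalence.

If $1+\chi'$ is the Poincar\'e series of $\cQ_X$, the Bott--Samelson theorem now
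gives $\rho=(1+\chi')/(1-t\chi')$. Comparison with \eqref{rhochi} gives
$\chi'=\chi$.
\end{proof}

We have $H_1^Q(X)=\Z$, and the higher groups are finite. So the universal
coefficient theorem gives
\begin{equation}\label{beta}
 \mathsf P_{\cQ_X}(t)=(1+t)(1+\beta(t)),\qquad \beta(t)=\sum_{n\ge2}b_nt^n.
\end{equation}
The maps $BH\to BG$ and $B\widehat H\to Z$ have the same cofiber, and $Z$ is
simply connected. Therefore
\begin{equation}\label{vanish}
 \beta=0\iff\widetilde H_*(F)=0
 \iff H_*(BH)\to H_*(BG)\text{ is an isomorphism}.
\end{equation}

\section{Bar constructions and their filtrations}\label{s3}

For a general $\cD$, the space $Z(\cD)$ is not simply connected. We replace the
cohomology of the fiber by that of a bar construction.

For a map $f:B\to W$ to a based space, let
\[
 \BB(f)=\bigoplus_{s\ge0}C^*(B)\otimes\bigl(C^*(W,*)[1]\bigr)^{\otimes s}
\]
be the normalized bar complex computing $C^*B\otimes^{\mathbf L}_{C^*W}k$. Denote
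its cohomology by $T^*(f)$. Words of length at most $s$ form a subcomplex
$\BB_s(f)$. Let $F_sT^*(f)$ be the image of its cohomology. These constructions
are contravariant for commutative squares. A square of mod-$p$ homology
equivalences induces a filtered isomorphism.

Suppose that $B$ and $W$ have mod-$p$ homology of finite type, that $W$ is
connected, and that $H^1(W)=0$. Then words of length $s$ contribute only in
degrees at least $s$. Hence $T^*(f)$ is of finite type, vanishes in negative
degrees, and satisfies
\begin{equation}\label{easy}
 T^{\le n}(f)\subset F_nT^*(f).
\end{equation}
If $W$ is simply connected, then $T^*(f)\cong H^*(\hofib f)$ by the
Eilenberg--Moore theorem.

\begin{lemma}[Base change]\label{base}
Let $f:B\to W$ be a map between connected spaces of finite type. Let
$f_1:B_1\to W_1$ be its pullback along a based map $W_1\to W$ that is either
\begin{enumerate}
\item[(i)] a regular covering whose group $\pi$ is a finite $p$-group, or
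\item[(ii)] the fiber of a map from $W$ to a simply connected space of finite
type.
\end{enumerate}
Then $T^*(f)\to T^*(f_1)$ is an isomorphism. In case \textup{(i)}, its inverse
maps $F_nT^*(f_1)$ into $F_{|\pi|(n+1)}T^*(f)$.
\end{lemma}

\begin{proof}
Put $A=C^*W$ and $A_1=C^*W_1$. We claim that multiplication
\begin{equation}\label{mult}
 C^*B\otimes^{\mathbf L}_AA_1\longrightarrow C^*B_1
\end{equation}
is a quasi-isomorphism. In case (i), a composition series of $k\pi$ filters the
left $A$-module $A_1$ with $|\pi|$ subquotients, each isomorphic to $A$. It
filters $C^*B_1$ in the same way, and the claim follows. In case (ii), let $V$ be
the simply connected space. The claim follows from the Eilenberg--Moore
equivalences $A_1\simeq A\otimes^{\mathbf L}_{C^*V}k$ and
$C^*B_1\simeq C^*B\otimes^{\mathbf L}_{C^*V}k$. Tensoring \eqref{mult} with $k$
over $A_1$ gives the first assertion.

In case (i), let $N$ be the part of length at most $n$ of the bar resolution of
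the left $A_1$-module $k$. As an $A$-module, $N$ has a filtration of length
$L=|\pi|(n+1)$ whose subquotients are quasi-isomorphic to free modules. Let
$\mathcal B\simeq k$ be the bar resolution over $A$, with length filtration
$\mathcal B_s$ and $\mathcal B_{-1}=0$. Each projection
$\mathcal B/\mathcal B_{s-1}\to\mathcal B/\mathcal B_s$ is zero on cohomology,
because the standard contraction raises length by one. By induction on the
filtration, a map out of $N$ followed by $L$ such maps is zero in the derived
category. (This is the ghost lemma; see \cite{Christensen}.) Hence $N\to k$
factors through $\mathcal B_{L-1}$. Apply $C^*B\otimes^{\mathbf L}_A-$ and use
\eqref{mult}. We find that $\BB_n(f_1)\to\BB(f_1)\simeq\BB(f)$ factors through
$\BB_{L-1}(f)$.
\end{proof}

For a finite augmented quandle, write $T^*(\cD)=T^*(j_\cD)$.

\begin{lemma}\label{invariance}
Let $\cD=(G,X,\eta)$ be a finite augmented quandle.
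\begin{enumerate}
\item If $G_1$ is a normal subgroup of $p$-power index containing $\eta(X)$, then
$T^*(G_1,X,\eta)\cong T^*(\cD)$.
\item If $E$ is a central subgroup of order $p$ acting trivially on $X$, then
$T^*(G/E,X,\eta)\cong T^*(\cD)$.
\item $T^*(\cD)$ is of finite type and vanishes in negative degrees. There is an
integer $c$ such that $T^{\le n}(\cD)\subset F_{c(n+1)}T^*(\cD)$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $G\to G/G_1$ extends to each $\widehat G_x$, trivially on $\R$. The
fiber of the resulting map $Z(\cD)\to B(G/G_1)$ is $Z(G_1,X,\eta)$, and the fiber
of its restriction to $BG$ is $BG_1$. Apply Lemma~\ref{base}(i).

(2) The central extension of $G_x/E$ by $E$ is the restriction of those of $G/E$
and of $\widehat G_x/E$. The classifying maps therefore glue to a map
$Z(G/E,X,\eta)\to K(E,2)$. Its fiber is $Z(\cD)$, and the fiber of its restriction
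to $B(G/E)$ is $BG$. Apply Lemma~\ref{base}(ii).

(3) Take $G_1=O^p(G)\langle\eta(X)\rangle$ in (1). By \eqref{pi1},
$H^1(Z(G_1,X,\eta))=0$. The assertion follows from \eqref{easy} and the last
statement of Lemma~\ref{base}, with $c=|G:G_1|$.
\end{proof}

\begin{definition}
Put $\sigma_n(\cD)=\dim T^{\le n}(\cD)$. Call $\cD$ \emph{exponential} if
$\liminf_n\frac1n\log\sigma_n(\cD)>0$. Write $\cD'\preceq\cD$ if there is an
integer $c$ with $\sigma_n(\cD')\le\sigma_{c(n+1)}(\cD)$ for all $n\ge0$.
\end{definition}

The relation $\preceq$ is transitive. If $\cD'\preceq\cD$ and $\cD'$ is
exponential, then so is $\cD$. For the canonical augmentation of a finite
connected quandle, $T^*(\cD)\cong H^*(\cQ_X)$. By \eqref{beta}, this $\cD$ is
exponential exactly when the $p$-torsion of $H_*^Q(X)$ grows exponentially.

\section{Fixed points and growth}\label{s4}

\subsection{A Smith inequality for bar constructions}

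The bar complex of a map of finite complexes is infinite, but its skeleta are
finite and their dimensions grow only linearly. This allows a comparison with
fixed points.

\begin{theorem}[Smith inequality]\label{smith}
Let a group $E$ of order $p$ act on finite simplicial sets $M$ and $W$ of
dimension at most $d$, fixing the basepoint of $W$. Let $f:M\to W$ be
equivariant, and suppose that $T^*(f)$ is of finite type and bounded below. Let
$W'$ be the basepoint component of $W^E$, and let $f':M^E\cap f^{-1}(W')\to W'$
be the restriction of $f$. Then, for all $s\ge0$,
\[
 \dim F_sT^*(f')\le\dim T^{\le d(s+1)}(f).
\]
\end{theorem}

\begin{proof}
Use normalized simplicial cochains, and let $f^E:M^E\to W^E$ be the map of fixed
sets. Extension by zero makes $\BB(f')$ a filtered direct summand of $\BB(f^E)$.
So it suffices to bound the dimension of $V=F_sT^*(f^E)$.

We use Tate hypercohomology $\widehat H^0(E;-)$, a functor on complexes of
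$kE$-modules with finite-dimensional total cohomology. It vanishes on bounded
complexes of free modules. On a complex $N$ with trivial action, it is naturally
isomorphic to the total cohomology $H^*(N)$, since $\widehat H^i(E;k)$ is
one-dimensional for every $i$. In general
\begin{equation}\label{tate}
 \dim\widehat H^0(E;N)\le\dim H^*(N),
\end{equation}
because $N$ is built by extensions from $\dim H^*(N)$ shifts of $k$.

The complex $\BB_s(f)$ is finite-dimensional and lies in degrees at most
$D=d(s+1)$. The group $E$ permutes its basis of tensors of simplices. A basis
element is fixed exactly when all its simplices are fixed. The restriction
$\BB_s(f)\to\BB_s(f^E)$ is thus surjective, and its kernel is a bounded complex of
free $kE$-modules. Therefore
\begin{equation}\label{local}
 \widehat H^0(E;\BB_s(f))\cong H^*(\BB_s(f^E)).
\end{equation}

Give $V$ the zero differential and the trivial action. Choose a chain map
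$\BB(f^E)\to V$ whose effect on cohomology is a projection onto $V$. Consider the
equivariant composite
\[
 \BB_s(f)\longrightarrow\tau^{\le D}\BB(f)\longrightarrow\BB(f^E)
 \longrightarrow V,
\]
where $\tau^{\le D}$ is the canonical truncation. The composite also factors
through $\BB_s(f^E)$. By \eqref{local} and the definition of $V$, it induces a
surjection on $\widehat H^0(E;-)$. Hence \eqref{tate} gives
\[
 \dim V\le\dim\widehat H^0\bigl(E;\tau^{\le D}\BB(f)\bigr)
 \le\dim T^{\le D}(f).\qedhere
\]
\end{proof}

\subsection{Passage to centralizers}

Let $\cD=(G,X,\eta)$, and let $Q\le G$ be a $p$-subgroup with $X^Q\ne\emptyset$.
For $x\in X^Q$, the element $\eta(x)$ is central in $G_x$ and so centralizes $Q$.
We obtain a finite augmented quandle
\[
 \cD_Q=\bigl(QC_G(Q)/Q,\ X^Q,\ \eta\bigr).
\]

\begin{theorem}\label{localize}
For every $p$-subgroup $Q$ with $X^Q\ne\emptyset$, we have $\cD_Q\preceq\cD$.
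\end{theorem}

\begin{proof}
\emph{A finite model.}
Choose a faithful representation $G\subset U(N-1)$, and put $U=U(N)$. For
$0\le\alpha<1$, let $\eta(x)^t$ act by $e^{2\pi i\alpha t}$ on the
$e^{2\pi i\alpha}$-eigenspace of $\eta(x)$. Put
\[
 \theta_x(t)=\operatorname{diag}\bigl(\eta(x)^t,e^{2\pi it}\bigr)\in U.
\]
Then $\theta_{x^g}=g^{-1}\theta_xg$ and $\theta_x(1)=\eta(x)$. Moreover,
$\theta_x(t)\in G$ only when $t\in\Z$. Hence $(g,t)\mapsto g\theta_x(t)$ embeds
$\widehat G_x$ in $U$. Also, $t\cdot[x,v]=[x,\theta_x(t)v]$ defines a free action
of $S^1=\R/\Z$ on $X\times_GU$. Let $W$ be the double mapping cylinder of
\[
 M=G\backslash U\longleftarrow X\times_GU\longrightarrow
 \overline M=S^1\backslash(X\times_GU)=\coprod_x\widehat G_x\backslash U,
\]
and let $f:M\to W$ be the inclusion. These are compact right $U$-spaces, and the
Borel construction of this diagram is the diagram in \eqref{Z}. Thus $W$ is the
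fiber of a map $Z(\cD)\to BU$, and $f$ is the pullback of $j_\cD$. By
Lemma~\ref{base}(ii),
\begin{equation}\label{model}
 T^*(f)\cong T^*(\cD).
\end{equation}

\emph{The case $|Q|=p$.}
Write $E=Q$, $C=C_G(E)$ and $\cD'=(C,X^E,\eta)$. The centralizer $U'$ of $E$ in
$U$ is a product of unitary groups, so it is connected. It contains $C$, and it
contains $\theta_x(\R)$ for $x\in X^E$.

On a homogeneous space of $U$, the tangent space to the $E$-fixed set at a point
is the image of the $E$-invariant part of the Lie algebra of $U$. So $U'$ has open
orbits on the fixed set, and these orbits are its components. In particular,
$M'=C\backslash U'$ is the component of $M^E$ containing the identity coset. The
fixed points of $X\times_GU$ over $M'$ form the space $X^E\times_CU'$. This space
is stable under $S^1$, and its quotient $\overline M{}'$ is a union of components
of $\overline M{}^E$. Consequently the double mapping cylinder $W'$ of
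\[
 M'\longleftarrow X^E\times_CU'\longrightarrow\overline M{}'
\]
is a component of $W^E$, and it meets $M$ in $M'$.

Let $f':M'\to W'$ be the inclusion. Its Borel construction by $U'$ is $j_{\cD'}$.
Since $BU'$ is simply connected, Lemma~\ref{base}(ii) shows that
$T^*(\cD')\to T^*(f')$ is an isomorphism. By naturality it maps $F_s$ into $F_s$.

Equivariant triangulation \cite{Illman} and simplicial approximation let us
replace $f$ by a map of finite $E$-simplicial sets, of dimension at most $d$, say.
Take $c$ as in Lemma~\ref{invariance}(3) for $\cD'$, and put $s=c(n+1)$.
Theorem~\ref{smith} and \eqref{model} give
\[
 \sigma_n(\cD')\le\dim F_sT^*(\cD')\le\dim F_sT^*(f')
 \le\sigma_{d(s+1)}(\cD).
\]
Thus $\cD'\preceq\cD$. Finally, $T^*(\cD_E)\cong T^*(\cD')$ by
Lemma~\ref{invariance}(2).

\emph{The general case.}
We use induction on $|Q|$, the case $Q=1$ being trivial. Choose $E\le Z(Q)$ of
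order $p$. Then $(\cD_E)_{Q/E}\preceq\cD_E\preceq\cD$. The underlying set of
$(\cD_E)_{Q/E}$ is $X^Q$, and its group is $QL/Q$, where
\[
 L=\{g\in C_G(E):[g,Q]\le E\}.
\]
The group $C_G(Q)$ is normal in $L$, and the quotient embeds in the $p$-group
$\operatorname{Hom}(Q,E)$. Hence $QC_G(Q)/Q$ is normal of $p$-power index in
$QL/Q$, and it contains the image of $\eta$. Lemma~\ref{invariance}(1) gives
$T^*(\cD_Q)\cong T^*((\cD_E)_{Q/E})$.
\end{proof}

\section{Augmentations of order prime to \texorpdfstring{$p$}{p}}\label{s5}

When all $\eta(x)$ have order prime to $p$, the map $j_\cD$ has a retraction after
$p$-completion. The resulting calculation follows the method of
\cite[Proposition~5.9]{Model}, where the whole stabilizer has order prime to $p$.

\begin{proposition}\label{primeto}
Let $\cD=(G,X,\eta)$, where every $\eta(x)$ has order prime to $p$, and put
$G_0=O^p(G)$. If $\cD$ is not exponential, then
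\begin{enumerate}
\item $G_0$ has at most two orbits on $X$;
\item for every $x\in X$, the inclusion $G_0\cap G_x\to G_0$ is a mod-$p$ homology
isomorphism.
\end{enumerate}
If $G_0$ has at least two orbits, then $\sigma_n(\cD)\to\infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{invariance}(1) we may assume that $G=G_0$. Put
\[
 B=BG_p^\wedge,\qquad B_X=\coprod_x(BG_x)_p^\wedge,\qquad K=\hofib(B_X\to B).
\]
Completed classifying spaces of finite groups have the same mod-$p$ homology as
the groups, and their homotopy groups are finite $p$-groups. The space $B$ is
simply connected \cite[Chapter~VII]{BK}. The homomorphisms
\[
 G_x\to G_x/\langle\eta(x)\rangle,\qquad
 \widehat G_x\to G_x/\langle\eta(x)\rangle\times S^1
\]
are surjective, with kernels of order prime to $p$. So the diagram \eqref{Z} maps
by mod-$p$ homology equivalences to
\[
 B\longleftarrow B_X\longrightarrow B_X\times BS^1 .
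\]
The pushout $Z'$ of this diagram retracts onto $B$, with fiber
$V=K_+\wedge BS^1$. Hence $Z'$ is simply connected and
$\hofib(B\to Z')\simeq\Omega V$. It follows that $T^*(\cD)\cong H^*(\Omega V)$.

The projection $V\to BS^1$ has a section. Its fiber is the join
$K*S^1\simeq\Sigma^2K$. Thus $\Omega V\simeq S^1\times\Omega\Sigma^2K$, and
\begin{equation}\label{series}
 \sum_n t^n\dim T^n(\cD)=\frac{1+t}{1-t\,\widetilde{\mathsf P}_K(t)} .
\end{equation}
If $\widetilde H_*(K)\ne0$, then $\sigma_n(\cD)\to\infty$. If
$\dim\widetilde H_{<a}(K)\ge2$ for some $a$, then
$\sigma_n(\cD)\ge2^{\lfloor n/a\rfloor}$, and $\cD$ is exponential.

The space $K$ has one component for each orbit. This gives (1) and the last
assertion. The homotopy groups of a component are finite $p$-groups, and hence so
are its reduced integral homology groups. By the universal coefficient theorem,
its reduced mod-$p$ homology is either zero or of dimension at least two. So if
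$\cD$ is not exponential, all components are mod-$p$ acyclic. The Serre spectral
sequence then gives (2).
\end{proof}

Proposition~\ref{primeto} applies to $\cD_Q$ whenever
\begin{equation}\label{saturated}
 \eta(y)_p\in Q\qquad\text{for all }y\in X^Q.
\end{equation}
We shall use three subgroups $Q$ with this property.

\section{Proofs of the main theorems}\label{s6}

Throughout this section, $X$ is finite and connected, $\cD$ is its canonical
augmentation, and $P$ is a Sylow $p$-subgroup of $H$.

\subsection{Primes dividing the order}

\begin{proposition}\label{dividing}
Let $p\mid|X|$. Then $H_n^Q(X)$ has $p$-torsion for infinitely many $n$. If $\cD$
is not exponential, then $p=2$, $|X^P|\equiv2\pmod4$, and $O^2(PC_G(P)/P)$ has odd
order.
\end{proposition}

\begin{proof}
For $y\in X^P$, the group $P$ is a Sylow subgroup of $G_y$. It therefore contains
the central $p$-element $\eta(y)_p$, which gives \eqref{saturated}. Moreover, all
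point stabilizers of $\cD_P$ have order prime to $p$.

If $\cD_P$ is exponential, then so is $\cD$ by Theorem~\ref{localize}, and there is
nothing more to prove. Suppose that it is not, and put $G_0=O^p(PC_G(P)/P)$. By
Proposition~\ref{primeto}(2), $G_0$ is mod-$p$ acyclic. Its order is then prime to
$p$ \cite{Swan}.

By Sylow's theorem, $N_G(P)$ is transitive on $X^P$, and it normalizes $G_0$. The
$G_0$-orbits on $X^P$ thus have a common size, which is prime to $p$. There are at
most two of them. Since $|X^P|\equiv|X|\equiv0\pmod p$, there are exactly two,
$p=2$, and $|X^P|\equiv2\pmod4$. In this case $\sigma_n(\cD_P)\to\infty$. Hence
$\sigma_n(\cD)\to\infty$, and \eqref{beta} gives the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Proposition~\ref{dividing} covers the odd primes. If $X$ is Latin, then $X^P$ is a
Latin subquandle, because the unique solution $y$ of $a*y=b$ is fixed by $P$
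whenever $a$ and $b$ are. No Latin quandle has order congruent to $2$ modulo $4$
\cite{Stein}. This settles the Latin case.

Now let $|X|>1$ be a power of $2$, and let $p=2$. The conjugacy class of $h$
generates $G$, and its size divides $|X|$. Kazarin's theorem says that a conjugacy
class of prime-power size generates a solvable group \cite{Kazarin}. So $G$ is
solvable.

Let $S$ be the largest normal $2$-subgroup of $G$. We recall why $G/S$ is cyclic of
odd order (compare \cite{Camina}). The Fitting subgroup of $G/S$ has odd order,
while the centralizer of $hS$ has $2$-power index. Hence $hS$ centralizes the
Fitting subgroup. Since $G/S$ is solvable, $hS$ lies in the center of the Fitting
subgroup, and so do its conjugates. Thus $G/S$ is abelian of odd order and is
generated by $hS$.

Let $r$ be the odd-order part of $h$. Then $G=S\rtimes\langle r\rangle$, and
\[
 P=H\cap S\le D,\qquad\text{where }D=C_S(r).
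\]
If $D=S$, then $G$ is nilpotent and normally generated by $h$, hence cyclic. This
forces $H=G$, contrary to $|X|>1$. So we may choose $g\in N_S(D)\setminus D$.

Both $r$ and $r^g$ have odd order and centralize $D$, and hence centralize $P$. The
element $\ell=r^{-1}r^g$ therefore lies in $S\cap O^2(C_G(P))$. If $\ell\in D$, then
$r^g=r\ell$ is a commuting product of an element of odd order and a $2$-element.
This gives $\ell=1$ and $g\in D$, a contradiction. Thus $\ell\notin P$, and $\ell P$
is a nontrivial $2$-element of $O^2(PC_G(P)/P)$. By Proposition~\ref{dividing},
$\cD$ is exponential.

The last assertion follows, since $|X|$ either has an odd prime divisor or is a
power of $2$.
\end{proof}

\subsection{Primes not dividing the order}

Suppose that $p\nmid|X|$. Then $P$ is a Sylow subgroup of $G$, and $u=h_p$ lies in
$Z(P)$. Let $\nu$ be the number of $G$-conjugates of $u$ in $P$.

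\begin{proposition}\label{notdividing}
Let $p\nmid|X|$.
\begin{enumerate}
\item If $\nu\ge3$, then $\cD$ is exponential.
\item If $\nu=2$, then $p$ is odd.
\item If $\nu=1$, then either $\cD$ is exponential or $H_*^Q(X)$ has no
$p$-torsion.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that a conjugate $v\in P$ of $u$ is not central in $P$. Choose
$g\in N_P(C_P(v))\setminus C_P(v)$. Then $u,v,v^g$ are distinct and commute with
one another. We use this observation in (1) and (2).

(1) By the observation, $u$ has three distinct commuting conjugates
$v_1,v_2,v_3$. Let $Q$ be a maximal abelian $p$-subgroup of $G$ containing them.
For $y\in X^Q$, the element $\eta(y)_p$ centralizes $Q$, so it lies in $Q$. Thus
\eqref{saturated} holds.

The equivariant map $y\mapsto\eta(y)_p$ sends $X$ onto the class of $u$. Its fibers
have a common size, which divides $|X|$ and so is prime to $p$. The fiber over
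$v_i$ is $Q$-stable and therefore contains a point $y_i\in X^Q$. Since $C_G(Q)$
fixes each $v_i$, the points $y_1,y_2,y_3$ lie in distinct $C_G(Q)$-orbits. By
Proposition~\ref{primeto}(1), $\cD_Q$ is exponential. Apply
Theorem~\ref{localize}.

(2) By the observation, both conjugates are central in $P$. By Burnside's fusion
theorem, they are interchanged by $N_G(P)/P$. This group has even order, so $p$ is
odd.

(3) Here two conjugates of $u$ that lie in a common $p$-subgroup are equal. Put
$Q=\langle u\rangle$ and $C=C_G(u)$. For $y\in X^Q$, the element $\eta(y)_p$
commutes with $u$ and hence equals $u$. So \eqref{saturated} holds, and
$X^Q=H\backslash C$.

Suppose that $\cD$ is not exponential. Then neither is $\cD_Q$. Put
$C_0=O^p(C/Q)$. By Proposition~\ref{primeto}(2), the inclusion
$C_0\cap(H/Q)\to C_0$ is a mod-$p$ homology isomorphism. Since $H$ contains a Sylow
subgroup of $C$, the group $H/Q$ surjects onto $(C/Q)/C_0$. Comparing
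Lyndon--Hochschild--Serre spectral sequences twice shows that $H/Q\to C/Q$, and
then $H\to C$, are mod-$p$ homology isomorphisms.

It remains to compare $C$ with $G$. Let $A\le P$ and $A^g\le P$. Both $u$ and
$gug^{-1}$ centralize $A$. By Sylow's theorem in $C_G(A)$, some $c\in C_G(A)$
conjugates $u$ into a $p$-subgroup containing $gug^{-1}$. Then $u^c=gug^{-1}$. So
$cg\in C$, and $cg$ induces the same map on $A$ as $g$. By the stable element
theorem \cite[Chapter~XII, Theorem~10.1]{CE}, $C\to G$ is a mod-$p$ homology
isomorphism. Now \eqref{vanish} gives $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Apply Proposition~\ref{dividing} if $p\mid|X|$, and
Proposition~\ref{notdividing} otherwise.
\end{proof}

\section{Examples and applications to rack spaces}\label{s7}

\begin{example}[Two non-Alexander families]
The quandle of transpositions in $S_m$, $m\ge3$, has exponentially growing
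$p$-torsion for every odd prime $p\mid m(m-1)$, by Theorem~\ref{A}. The
calculations of \cite[Section~9]{Model} cover $m=p$ and $m=p+1$.

For $q=p^f>27$, the homology of the symplectic quandle $\F_q^2\setminus\{0\}$ is
computed there away from $p$. Its inner group is $\mathrm{SL}_2(\F_q)$, and $h$ is
a transvection. At the defining prime we have $p\nmid|X|$ and
$\nu=(q-1)/\gcd(2,q-1)\ge3$. So its $p$-torsion grows exponentially, by
Proposition~\ref{notdividing}(1).
\end{example}

\begin{example}[The dodecahedral quandle]\label{dodeca}
Let $X$ be the class of the twelve rotations through $2\pi/5$ in
$G=A_5\subset SO(3)$, and let $p=5$. Then $H=C_5$ and $\nu=2$, so we are in case
(E1). The map $H_1(BH)\to H_1(BG)$ is not injective, so $5$-torsion occurs by
\eqref{vanish}.

The inclusion $H\subset SO(2)$ extends to an isomorphism $\widehat H\cong SO(2)$.
As in the proof of Theorem~\ref{localize}, $\cQ_X$ is then the fiber of $M\to W$,
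where $W$ is the double mapping cylinder of
\[
 M=A_5\backslash SO(3)\longleftarrow C_5\backslash SO(3)\longrightarrow S^2 .
\]
Here $M$ is the Poincar\'e sphere, and $W$ is simply connected. The relative
homology of $(W,M)$ has one generator in each of the degrees $2$ and $4$. The
boundary map $H_4(W,M)\to H_3(M)$ is multiplication by $12$, up to sign. Hence $W$
has the mod-$5$ homology of $S^2$. The fibration $\Omega W\to\cQ_X\to M$ gives
$\dim H_n(\cQ_X)\le2$, so $b_n\le2$ for all $n$. At the primes $2$ and $3$, the
same quandle has exponential growth by \cite[Corollary~5.8]{Model}.
\end{example}

For the rack space, the second factor in Theorem~\ref{split} forces exponential
growth as soon as any torsion is present.

\begin{corollary}\label{rack}
Let $X$ be a finite connected quandle, and suppose that $H_*^Q(X)$ has $p$-torsion,
as it does whenever $p\mid|X|$. Let $a$ be the first degree in which it occurs.
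\begin{enumerate}
\item Define $f_n=0$ for $n<a$, $f_a=1$, and $f_n=f_{n-1}+f_{n-a-1}$ for $n>a$. For
every $n$, the torsion subgroup of $H_n(\cR_X;\Z)$ has $p$-rank at least $f_n$.
\item The torsion subgroup of $\pi_{(a+3)n}(\cR_X)$ has $p$-rank at least $\ell_n$
for $n\ge1$, where $\ell_n\sim4^n/(2\sqrt\pi\,n^{3/2})$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $r(t)$ be the generating series of these $p$-ranks. The rack homology has
rank one in every degree \cite{EG}, so the mod-$p$ series is
$\rho=(1-t)^{-1}+(1+t)r$. By \eqref{rhochi} and \eqref{beta},
$\rho=(1+\beta)/(1-t-t\beta)$. Therefore
\[
 r=\frac{\beta}{(1-t^2)(1-t-t\beta)} .
\]
This dominates $t^a/(1-t-t^{a+1})=\sum_nf_nt^n$ coefficientwise.

(2) By Theorem~\ref{split}, $\Omega\Sigma(S^2\vee\Sigma^2F)$ is a retract of
$\cR_X$. The first nonzero reduced $\Z_{(p)}$-homology group of $F$ is a finite
$p$-group $A$ in degree $a-1$. We argue as in \cite[Theorem~10.5]{Model}. The
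Hilton--Milnor theorem gives one factor
$\Omega\Sigma\bigl(S^{2n}\wedge(\Sigma^2F)^{\wedge n}\bigr)$ for each Hall word of
bidegree $(n,n)$. The first nonzero $p$-local homotopy group of this factor is
$A^{\otimes n}$, in degree $(a+3)n$. The number $\ell_n$ of these Hall words has the
stated asymptotics by \cite[Lemma~A.1]{Model}.
\end{proof}

\end{document}
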